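# The clustering coefficient of recurrence networks separates regular from chaotic motion in the standard map, regardless of stickiness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zou, Donner, Thiel and Kurths found numerically that recurrence networks distinguish regular from chaotic orbits of the standard map. We prove such a distinction for the global clustering coefficient $\mathcal C$ and every smooth volume-preserving diffeomorphism of a torus. At recurrence threshold $\varepsilon$, any $N$ points on a $C^1$ curve satisfy the sharp bound $\mathcal C\ge 3/4-O(1/(N\varepsilon))$, however they are distributed. On almost every chaotic orbit, $\mathcal C$ approaches an explicit function, uniformly over all small thresholds. In two dimensions this function rises from $0$ to $9/16$. No assumption is made on mixing rates or trapping times, and the same law holds for the network formed from the sticky phases alone. A fixed cut on $\mathcal C$ therefore classifies these orbits correctly for large $N$ whenever $1/N\ll\varepsilon\ll1$.

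> **A chaotic orbit of a conservative system can stay near a regular island for a very long time. Such sticky phases mislead chaos indicators, and they make the usual assumption of fast mixing unavailable. We show that the clustering coefficient of a recurrence network is asymptotically unaffected by them. Its values on invariant curves and on typical chaotic orbits are separated by a gap of at least 3/16, which does not depend on the map.**

## I. Introduction

A recurrence network links two states of a trajectory when they are close in phase space [2,3]. It discards the order of the observations and needs no knowledge of the equations of motion.

In Hamiltonian maps, regular islands are embedded in chaotic regions, and chaotic orbits stick to them [4]. Zou *et al.* [1] showed numerically that network measures differ between regular, sticky and filling orbit segments of the standard map. They left open the accuracy of the resulting classification, its dependence on record length, and its extension to other maps. Later indicators include weighted Birkhoff averages [5] and recurrence time entropy [6]. Both use the time ordering, and their performance on chaotic orbits has been assessed numerically.

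Existing theory does not settle these questions. The reference values $3/4$ for a curve and $(3/4)^d$ for a $d$-dimensional region come from continuum calculations with a given density [3,7,8]. For arbitrary points on a line, Cox and Erskine [9] proved a node-wise clustering bound that tends to $1/2$. This is below $9/16$ and so cannot separate the two cases.

For chaotic orbits, Sakhr [10] proposed from simulations that the points look locally like a Poisson process. Almost sure results of this kind are known for exponentially mixing interval maps [11,12] and symbolic sequences [13]. Baker and Todd [11] also show that pair statistics can fail to be Poissonian under slow mixing, which is the regime that stickiness produces.

Here we prove both halves of the classification. Our main example is the standard map

$$y_{n+1}=y_n+\frac{\kappa}{2\pi}\sin 2\pi x_n,\qquad x_{n+1}=x_n+y_{n+1}\pmod 1 .$$

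The results hold for every $\kappa$. The chaotic set is known to have positive area for all sufficiently large $\kappa$ [15,16], but our proofs do not use this.

Section II fixes the setting, Sec. III states and discusses the results, and Sec. IV concludes. The proofs are in the Appendix.

## II. Methods

Let $f$ be a $C^{1+\alpha}$ volume-preserving diffeomorphism of $\mathbb T^d$, with $d\ge2$. We write $|\cdot|$ for volume, $\|\cdot\|$ for the maximum norm, and $B(x,s)$ for the closed ball of that norm.

An orbit is *chaotic* if none of its Lyapunov exponents vanishes. For $d=2$, this means that the largest exponent is positive. By Pesin's theorem [18], the chaotic set is, up to a null set, a countable union of invariant sets of positive volume on which $f$ is ergodic. We call them *chaotic components*.

Given points $v_1,\dots,v_N$, link $i\ne j$ when $\|v_i-v_j\|\le\varepsilon$, where $\varepsilon<1/4$. Let $k_i$ be the degree of node $i$. Let $t_i$ count the ordered pairs, taken from $i$ and its neighbours, whose members are equal or linked. The local and global clustering coefficients [17] are

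$$\mathcal C_i=\frac{t_i-3k_i-1}{k_i(k_i-1)},\qquad \mathcal C_N(\varepsilon)=\frac1N\sum_i\mathcal C_i, \tag{1}$$

with $\mathcal C_i=0$ if $k_i<2$. The transitivity $\mathcal T$ is the mean of the $\mathcal C_i$ with weights $k_i(k_i-1)$.

## III. Results

### A. Regular orbits

**Theorem 1.** *(a) Let $\Gamma\subset\mathbb T^d$ be a union of $q$ disjoint embedded closed $C^1$ curves of total length $\ell$. There is $\varepsilon_0>0$ such that any $N$ points on $\Gamma$ and any $\varepsilon\le\varepsilon_0$ satisfy*

$$\mathcal C_N(\varepsilon)\ge\frac34-\frac{3(\ell/\varepsilon+q)}{N}. \tag{2}$$

*(b) Any $N$ points covered by $M$ sets of diameter at most $\varepsilon$ satisfy $\mathcal C_N(\varepsilon)\ge2^{-d}-2M/N$.*

Part (a) covers periodic orbits, smooth invariant circles and the curves of island chains. It needs no condition on the rotation number or the invariant density.

Equally spaced points of degree $k$ on a circle have $\mathcal C=\frac34-\frac{3}{4(k-1)}$. Hence both the constant $3/4$ and the order of the correction in Eq. (2) are optimal.

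### B. Sticky and filling chaotic orbits

Put $\Phi(s)=1-(1+s)e^{-s}$.

**Theorem 2.** *Let $E$ be a chaotic component, and let $U\subset E$ be any measurable set with $a=|U|>0$. For almost every initial point in $E$, the successive orbit points $v_1,v_2,\dots$ that lie in $U$ satisfy*

$$\sup_{0<\varepsilon\le\eta_N}\left|\mathcal C_N(\varepsilon)-\left(\tfrac34\right)^d\Phi\!\left(\frac{N(2\varepsilon)^d}{a}\right)\right|\longrightarrow0 \tag{3}$$

*for every sequence $\eta_N\to0$.*

The choice $U=E$ gives the whole orbit. It includes thin chaotic layers that stay confined between invariant curves forever.

One may instead let $U$ consist of the points of $E$ that remain near a given island for a prescribed number of iterations, provided this set has positive volume. The network then contains only sticky phases. It obeys the same law, and stickiness enters the limit only through $a$.

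The main step of the proof identifies the local structure of the orbit. Let

$$\Pi_{N,i}=\{N^{1/d}(v_j-v_i):\ j\le N,\ j\ne i\},$$

where differences are taken in $(-\frac12,\frac12]^d$.

**Proposition 3.** *In the setting of Theorem 2, for almost every initial point, the law of $\Pi_{N,i}$ with $i$ uniform in $\{1,\dots,N\}$ converges weakly to a Poisson process on $\mathbb R^d$ of intensity $1/a$.*

The proof borrows two ideas. Passing to a return map to avoid slow mixing is familiar from hitting-time statistics [14]. Combining an averaged Poisson limit with a concentration inequality is the method of Peres and Weiss, as extended in Ref. [13].

### C. Full phase space

Theorems 1 and 2 immediately give the following tests.

**Corollary 4.** *(i) Suppose $\varepsilon_N\to0$ and $N\varepsilon_N\to\infty$. Every orbit on a set $\Gamma$ as in Theorem 1 has $\liminf\mathcal C_N(\varepsilon_N)\ge3/4$. Almost every chaotic orbit has $\limsup\mathcal C_N(\varepsilon_N)\le9/16$. The rule "chaotic if $\mathcal C<21/32$" thus errs on these orbits for only finitely many $N$.*

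*(ii) Let $\varepsilon_N=(N\log N)^{-1/d}$. Every orbit whose closure has upper box dimension less than $d$ has $\liminf\mathcal C_N(\varepsilon_N)\ge2^{-d}$. Almost every chaotic orbit has $\mathcal C_N(\varepsilon_N)\to0$.*

Part (ii) includes nonsmooth rotational circles and Aubry–Mather sets of the standard map, which lie on Lipschitz graphs. It also includes KAM tori in higher dimensions. Since Eq. (3) is uniform, the threshold in (i) may depend on the data. Table I summarizes the two-dimensional case.

| Threshold | $C^1$ invariant curves | Almost every chaotic orbit |
|---|---|---|
| $N^{-1}\ll\varepsilon\ll N^{-1/2}$ | $\ge3/4$ | $0$ |
| $\varepsilon=\tau N^{-1/2}$ | $\ge3/4$ | $\frac9{16}\Phi(4\tau^2/a)$ |
| $N^{-1/2}\ll\varepsilon\ll1$ | $\ge3/4$ | $9/16$ |

*Table I. Asymptotic values of $\mathcal C$ for $d=2$.*

Neither condition in (i) can be dropped. If $N\varepsilon$ stays bounded, evenly spread points on a long enough curve give a network with no links. If $\varepsilon$ stays fixed, a chaotic component of diameter less than $\varepsilon$ gives $\mathcal C=1$.

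The chaotic statements are asymptotic, and the required $N$ depends on the initial point. This is unavoidable wherever chaotic points accumulate on a regular orbit. For fixed $N$ and all but finitely many $\varepsilon$, sufficiently close initial points give identical networks. In particular, we do not claim that chaos is detected within a single sticky episode.

We also do not prove that $\mathcal T$ converges. A cluster of $M$ mutually linked points carries weight of order at least $M^3$, so $o(N)$ exceptional points can dominate $\mathcal T$. Trimming removes this difficulty. Appendix 4 shows that, when $\varepsilon\to0$ and $N\varepsilon^d\to\infty$, all but $o(N)$ nodes have $k_i\sim N(2\varepsilon)^d/a$ and $\mathcal C_i$ close to $(3/4)^d$. The weighted mean over nodes of degree at most twice the median therefore tends to $(3/4)^d$.

## IV. Conclusions

The distinction between regular and chaotic orbits observed in Ref. [1] holds rigorously for the global clustering coefficient. It holds for all smooth conservative torus maps and over the whole range $1/N\ll\varepsilon\ll1$. The regular side is a sharp inequality at finite $N$. The chaotic side needs no information about stickiness.

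Two questions remain open: how fast Eq. (3) converges in terms of trapping statistics, and whether the untrimmed transitivity converges.

## Appendix: Methodological details

### 1. Proof of Theorem 1

Write $D_i=k_i+1$. The nodes in a set of diameter at most $\varepsilon$ are mutually linked, so they contribute at most $1$ to $\sum_i1/D_i$. A cover by $M$ such sets therefore gives

$$\sum_i1/D_i\le M. \tag{4}$$

*Part (b).* Split $B(v_i,\varepsilon)$ into $2^d$ cubes of side $\varepsilon$. By convexity, at least $2^{-d}k_i^2-k_i$ ordered pairs of distinct neighbours are linked. Hence $\mathcal C_i\ge2^{-d}-2/D_i$, and Eq. (4) applies.

*Part (a): ordering.* Parametrize each curve $c$ by arclength in the maximum norm. Choose $s_0$ smaller than $1/4$ and than a quarter of each curve's length, such that every coordinate of $c'$ varies by less than $1/4$ on arcs of length $s_0$.

On such an arc, a coordinate of $c'$ that vanishes somewhere stays below $1/4$ in modulus. The other coordinates keep their signs, and one of them stays above $3/4$ in modulus. Distances along the arc are thus determined by monotone coordinates, so they do not increase on passing to a subarc.

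By compactness, there is $\varepsilon_0$ such that any two points of $\Gamma$ within distance $\varepsilon_0$ are joined by an arc shorter than $s_0$. We may then treat each curve separately. Lift its $n$ nodes to an ordered periodic sequence indexed by $\mathbb Z$, and lift each link along its short arc. This preserves $k_i$ and $t_i$.

If $i<j<l$ and $i$ is linked to $l$, then $j$ is linked to both. So the largest index $z_i$ equal or linked to $i$ is nondecreasing in $i$.

*Windows.* Insert node $i$ at time $i$ and remove it at time $z_i+\frac12$, carrying out simultaneous removals in increasing order. Call the set of nodes present between two consecutive events a *window* $Q$. There are $2n$ windows per period. Two nodes share a window exactly when they are linked.

Let node $i$ have $k^-$ earlier and $k^+$ later neighbours. During its lifetime there are $k^-$ removals and $k^+$ insertions, so it belongs to exactly $D_i$ windows. The first has $k^-+1$ elements and the last has $k^++1$.

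Every pair counted by $t_i$ lies in one of these windows, because pairwise intersecting time intervals have a common point. An event that changes the window from $Q$ to $Q'$ creates or destroys $\bigl|(\#Q)^2-(\#Q')^2\bigr|=\#Q+\#Q'$ ordered pairs. Count the pairs once by first appearance and once by last appearance, and add the two counts:

$$2t_i=(k^-+1)^2+(k^++1)^2+2\sum_{Q\ni i}\#Q-(k^-+1)-(k^++1).$$

Since $k^-(k^-+1)+k^+(k^++1)\ge(D_i^2-1)/2$, it follows that

$$t_i\ge\sum_{Q\ni i}\#Q+\frac{D_i^2-1}{4}. \tag{5}$$

Now sum over all incidences $i\in Q$ modulo the period. We have $\sum1/D_i=n$, while $\sum1/\#Q$ counts the nonempty windows and is at most $2n$. The Cauchy–Schwarz inequality gives

$$n^2\le\Big(\sum_{i\in Q}\frac{\#Q}{D_i^2}\Big)\Big(\sum_{i\in Q}\frac1{\#Q}\Big)\le2n\sum_{i\in Q}\frac{\#Q}{D_i^2}.$$

Together with Eq. (5), this yields

$$\sum_i\frac{t_i}{D_i^2}\ge\frac{3n}4-\sum_i\frac1{4D_i^2}. \tag{6}$$

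*Finite-degree correction.* Unlinked neighbours of $i$ lie on opposite sides of it, so $D_i^2-t_i\le k_i^2/2$. For $k=k_i\ge2$,

$$\frac{t_i}{D_i^2}-\mathcal C_i=(D_i^2-t_i)\Big(\frac1{k(k-1)}-\frac1{D_i^2}\Big)\le\frac{k(3k+1)}{2(k^2-1)D_i}\le\frac7{3D_i}.$$

The final bound also holds for $k\le1$, where the left side equals $1$. Thus $\sum_i\mathcal C_i\ge3N/4-3\sum_i1/D_i$. Cut $\Gamma$ into at most $\ell/\varepsilon+q$ arcs of length at most $\varepsilon$ and apply Eq. (4). ∎

### 2. Decomposition of a chaotic orbit into excursions

Let $\mu$ be normalized volume on $E$, and let $\sigma$ denote the shift.

**Lemma 5.** *There are a stationary sequence $\xi=(\xi_u)_{u\in\mathbb Z}$ over a countable alphabet, a positive integer function $r$ with $\bar r=\mathbb E\,r(\xi_0)<\infty$, a map $\pi$ from sequences to $\mathbb T^d$, and constants $K>0$ and $0<\theta<1$ with the following properties, where $Z_u=\pi(\sigma^u\xi)$.*

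1. $Z_{u+1}=f^{r(\xi_u)}Z_u$.
2. *If $\xi$ and $\xi'$ agree on $[-m,m]$, then $\|\pi\xi-\pi\xi'\|\le K\theta^m$.*
3. $\sum_{j\ge0}\mathbb P\big(r(\xi_0)>j,\ f^jZ_0\in\cdot\,\big)=\bar r\,\mu$.
4. *If $A$ depends on $(\xi_u)_{u\le0}$ and $B$ on $(\xi_u)_{u\ge m}$, with $m\ge1$, then $|\mathbb P(A\cap B)-\mathbb P(A)\mathbb P(B)|\le K\theta^m\,\mathbb P(A)\mathbb P(B)$.*

*Proof.* We combine three published results.

First, Ben Ovadia [19, Theorems 0.1–0.3 and Proposition 6.1] constructs a countable Markov shift and a Hölder map from it to $\mathbb T^d$ that intertwines the shift with $f$. This map preserves the entropy of invariant probabilities, and $\mu$ has an ergodic lift $\hat\mu$. The splitting into stable and unstable spaces is Hölder on the shift.

Hence $\varphi=-\log|\det Df|_{E^u}|$ is bounded and Hölder there. Ruelle's inequality gives $h+\int\varphi\le0$ for every invariant probability, and Pesin's entropy formula gives equality for $\hat\mu$. So $\hat\mu$ is an equilibrium measure, with pressure zero, on the transitive subshift that carries it. For surfaces, see also [20, Sec. 5.2].

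Second, Sinai's lemma replaces $\varphi$ by a cohomologous bounded Hölder potential $\varphi^+$ that depends only on the future. By the Buzzi–Sarig theorem [21], as stated in [20, Sec. 3], the one-sided version of $\hat\mu$ is equivalent to a measure $\nu$ that is finite and positive on cylinders and has Jacobian $e^{-\varphi^+}$.

Fix a symbol of positive measure, and take the first-return loops at that symbol as the alphabet. Let $r$ be the loop length. The return map has full branches. Its log-Jacobian with respect to $\nu$ varies by $O(\theta^m)$ on cylinders of $m\ge1$ loops, since the variations of $\varphi^+$ sum geometrically along a loop. It is therefore a mixing Gibbs–Markov map.

Third, the absolutely continuous invariant probability of such a map satisfies property 4 [22, Sec. 1].

Let $\mathbb P$ be $\hat\mu$ conditioned on the chosen symbol, and let $\pi$ be the coding map. Properties 1 and 2 hold by construction. Property 3 and $\bar r<\infty$ are Kac's formula. ∎

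By property 3 and invariance of volume, every $f^jZ_u$ has a density bounded by $\bar r/|E|$. By property 4, $\xi$ is ergodic. Nothing is assumed about $r$ beyond its finite mean.

### 3. Proof of Proposition 3

Put $\delta=N^{-1/d}$ and $\rho=\mathbf 1_U/a$. Let $g\ge0$ be Lipschitz on $\mathbb R^d$, supported in $B(0,R)$, with $g(0)>0$. For a finite multiset $X\subset\mathbb T^d$, define

$$F(X)=\sum_{x\in X}\exp\Big(-\sum_{y\in X\setminus\{x\}}g\big((y-x)/\delta\big)\Big),\qquad\gamma=\int(1-e^{-g}).$$

We show that, almost surely,

$$N^{-1}F(\{v_1,\dots,v_N\})\to e^{-\gamma/a}. \tag{7}$$

**Step 1: stability.** Adding or removing one point changes $F$ by at most a constant $K_g$, independent of $X$ and $N$.

Indeed, the new point contributes at most $1$ and affects only points within distance $R\delta$. Cover that ball by a bounded number of cubes so small that $g((y-x)/\delta)\ge c>0$ whenever $x$ and $y$ lie in the same cube. If a cube contains $n$ points, their terms sum to at most $ne^{-c(n-1)}$, which is bounded.

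Also, moving each of $O(N)$ points by $O(N^{-3})$ changes $F$ by $O(N^{-1}/\delta)=o(1)$.

**Step 2: blocks.** Consider the orbit of $Z_0$. Let

$$V_u=\{0\le j<r(\xi_u):f^jZ_u\in U\},\qquad w=\mathbb E\,\#V_0=\bar r a/|E|.$$

By property 3, the points $f^jZ_0$ with $j\in V_0$ have intensity $w\rho$.

Fix $\beta>0$. Since $r$ is integrable and events can be approximated by cylinder events, there are an integer $L$ and a set

$$J_0\subset\{0,\dots,\min(r(\xi_0),L)-1\},$$

determined by $\xi_{-L},\dots,\xi_L$, with $\mathbb E\,\#(J_0\triangle V_0)\le\beta w$. Define $J_u$ by shifting. The points $f^jZ_0$ with $j\in J_0$ have intensity $w\rho_\beta$, where $\rho_\beta\le1/a$ and $\|\rho_\beta-\rho\|_1\le\beta$.

Set

$$m=\lceil3\log N/|\log\theta|\rceil,\qquad b=m^2,\qquad n=\Big\lfloor\frac N{w(b+3m)}\Big\rfloor .$$

For $0\le p<n$, let $I_p$ consist of the $b$ consecutive integers starting at $p(b+3m)$. Define the block

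$$Y_p=\{f^jZ_u:\ u\in I_p,\ j\in J_u\}.$$

By the ergodic theorem, the first $n(b+3m)$ excursions almost surely contain $N+o(N)$ visits to $U$. Replacing $V_u$ by $J_u$ alters at most $\beta N+o(N)$ points. The gaps between the $I_p$ then contain at most $3mnL=o(N)$ points. By Step 1,

$$\Big|F(\{v_1,\dots,v_N\})-F\Big(\bigcup_pY_p\Big)\Big|\le K_g\beta N+o(N). \tag{8}$$

**Step 3: concentration.** Replace each $Z_u$ by an approximation determined by $\xi_{u-m},\dots,\xi_{u+m}$. By property 2, this moves the block points by $O(N^{-3})$, which is negligible by Step 1.

For large $N$, the modified blocks depend on sets of letters separated by gaps of length at least $m$. By property 4, their joint law is at most $(1+K\theta^m)^n\le2$ times the product of their marginal laws.

Under the product law, changing one block changes $F$ by at most $2K_gbL$. McDiarmid's inequality [23] therefore bounds the probability of a deviation $\eta N$ from the mean by

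$$2\exp\Big(-\frac{\eta^2N^2}{2n(K_gbL)^2}\Big)\le2\exp(-c\,\eta^2N/b).$$

This is summable in $N$. By the Borel–Cantelli lemma, almost surely

$$F\Big(\bigcup_pY_p\Big)=M_N+o(N), \tag{9}$$

where $M_N$ is the mean of $F$ on a union of $n$ independent copies of $Y_0$.

**Step 4: short returns.** Delete from $Y_0$ every point that has another point of $Y_0$ within distance $2R\delta$. We claim that the expected number deleted is $o(b)$.

Let $u\ne0$ and $j,j'<L$. Approximate $Z_0$ and $Z_u$ using the letters within distance $\lfloor|u|/3\rfloor$ of $0$ and of $u$. These two sets of letters are disjoint. Properties 2 and 4, together with the density bound, give

$$\mathbb P\big(\|f^jZ_0-f^{j'}Z_u\|\le2R\delta\big)\le K_L\big(\delta+\theta^{|u|/3}\big)^d .$$

For any fixed $u_0\ge1$, the sum over $j,j'$ and $u_0\le|u|<b$ is $O(b/N+\theta^{u_0/3})$.

Only finitely many cases with $|u|<u_0$ remain, including $u=0$ with $j\ne j'$. In each case, two block points are different iterates of $Z_0$. They are almost surely distinct, because $\mu$ is ergodic and has no atoms. Their probability of lying within $2R\delta$ therefore tends to zero.

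Letting $N\to\infty$ and then $u_0\to\infty$ proves the claim by stationarity. The thinned block thus has intensity $bw\rho^\circ$, where

$$\rho^\circ\le1/a,\qquad\|\rho^\circ-\rho\|_1\le\beta+o(1).$$

By Step 1, thinning changes $M_N$ by $o(N)$.

**Step 5: the mean.** A thinned block has at most one point in any ball of radius $R\delta$. Independence of the blocks therefore gives

$$M_N=nbw\int\rho^\circ(x)\Big(1-\frac{bw}NG(x)\Big)^{n-1}dx+o(N),$$

where

$$G(x)=\int(1-e^{-g(z)})\,\rho^\circ(x+\delta z)\,dz\le\gamma/a.$$

Since $nbw/N\to1$, we obtain $M_N/N=\int\rho^\circ e^{-G}+o(1)$. Continuity of translations in $L^1$ gives $\|G-\gamma\rho\|_1\le\gamma\beta+o(1)$. As $\int\rho\,e^{-\gamma\rho}=e^{-\gamma/a}$, it follows that

$$\limsup_N|M_N/N-e^{-\gamma/a}|\le(1+\gamma/a)\beta .$$

Combine this with Eqs. (8) and (9), and let $\beta\to0$ along a sequence. This proves Eq. (7) for almost every $Z_0$. The set of initial points satisfying Eq. (7) thus has positive $\mu$-measure. It is $f$-invariant by Step 1, so it has full measure.

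**Step 6: conclusion.** Equation (7) says that the Laplace functional of $\Pi_{N,i}$ at $g$ converges to that of the Poisson process. Almost surely, it holds simultaneously for a countable family of such $g$.

Choose the family closed under positive rational multiples and rich enough for the following. For each continuous compactly supported $g_*\ge0$ there is a member $g_0$ such that, for every rational $\eta>0$, some member $g$ satisfies $g_*\le g\le g_*+\eta g_0$. Writing $\Pi g=\sum_{z\in\Pi}g(z)$, we have

$$0\le e^{-\Pi g_*}-e^{-\Pi g}\le1-e^{-\eta\,\Pi g_0}.$$

The limiting mean of the right side tends to zero with $\eta$. Convergence therefore extends to every $g_*$, which implies weak convergence of the point processes [24, Ch. 4]. ∎

### 4. Proof of Theorem 2

Fix an initial point for which Proposition 3 holds and the empirical measures of the $v_i$ converge weakly to $\rho\,dx$. By the ergodic theorem, almost every point qualifies. The rest of the argument is deterministic.

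By passing to subsequences, it suffices to treat thresholds $\varepsilon=\varepsilon_N\to0$ with $N^{1/d}\varepsilon\to\tau\in[0,\infty]$.

**Case $\tau<\infty$.** The coefficient $\mathcal C_i$ is a bounded function of $\Pi_{N,i}$ and $N^{1/d}\varepsilon$. It is jointly continuous at $(\Pi,\tau)$ for almost every Poisson configuration $\Pi$, since almost surely no relevant distance equals $\tau$. Hence $\mathcal C_N$ converges to the Poisson expectation.

The number of neighbours is Poisson with mean $s=(2\tau)^d/a$, so it is at least two with probability $\Phi(s)$. Given their number, the neighbours are independent and uniform in a cube. Two of them are linked with probability $(3/4)^d$. The limit is $(3/4)^d\Phi(s)$, as required.

**Case $\tau=\infty$.** Fix $A>0$ and put $h=A\delta$, so that $h/\varepsilon\to0$. Define the probability density

$$\rho_N(x)=A^{-d}\,\#\{i\le N:v_i\in B(x,h/2)\}.$$

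*Convergence of the density.* Let $\psi(y)=(1-1/(ay))^+$. The integral $\int(\rho_N-1/a)^+=\int\rho_N\psi(\rho_N)$ is the mean over $i$ of the average of $\psi(\rho_N)$ on $B(v_i,h/2)$. That average is a bounded continuous function of $\Pi_{N,i}$. Proposition 3 gives

$$\int(\rho_N-1/a)^+\to\omega(A):=\mathbb E\,\psi\big((1+P_A)/A^d\big),$$

where $P_A$ is Poisson with mean $A^d/a$. By the law of large numbers, $\omega(A)\to0$ as $A\to\infty$.

For a compact set $W\subset U^c$, weak convergence gives $\int_W\rho_N\to0$. Moreover,

$$(\rho_N-\rho)^+\le(\rho_N-1/a)^++\rho_N\mathbf 1_W+a^{-1}\mathbf 1_{U^c\setminus W}.$$

Since $|U^c\setminus W|$ can be made arbitrarily small and both densities have mass one,

$$\limsup_N\|\rho_N-\rho\|_1\le2\omega(A). \tag{10}$$

*Most neighbourhoods are uniformly filled.* Put

$$\Delta(x)=\varepsilon^{-d}\int_{B(x,3\varepsilon)}|\rho_N-1/a| .$$

Because $\rho=1/a$ on $U$,

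$$\int\rho_N\min(\Delta,1)\le\Big(1+\frac{6^d}a\Big)\|\rho_N-\rho\|_1+\int\rho(x)\,\varepsilon^{-d}\!\int_{B(x,3\varepsilon)}|\rho(y)-\rho(x)|\,dy\,dx. \tag{11}$$

The last term tends to zero by continuity of translations in $L^1$.

*Counting links.* The density $\rho_N$ is obtained by displacing each point by at most $h/2$. Thus $(k_i+1)/N$ lies between the integrals of $\rho_N$ over $B(v_i,\varepsilon\mp h)$. Likewise, $t_i/N^2$ lies between the integrals of $\rho_N\otimes\rho_N$ over $S(\varepsilon\mp h)$, where

$$S(s)=\{(y,z)\in B(v_i,s)^2:\|y-z\|\le s\},\qquad|S(s)|=(3s^2)^d .$$

For $N$ large and any $x\in B(v_i,h/2)$ with $\Delta(x)\le1$, it follows that

$$\frac{k_i+1}{N\varepsilon^d}=\frac{2^d}a+O\Big(\Delta(x)+\frac h\varepsilon\Big),\qquad\frac{t_i}{(N\varepsilon^d)^2}=\frac{3^d}{a^2}+O\Big(\Delta(x)+\frac h\varepsilon\Big).$$

Substitute these into Eq. (1), and use $0\le\mathcal C_i\le1$ when the errors are not small. For every $x\in B(v_i,h/2)$,

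$$\big|\mathcal C_i-(3/4)^d\big|\le K\Big(\min(\Delta(x),1)+\frac h\varepsilon+\frac1{N\varepsilon^d}\Big),$$

where $K$ depends only on $a$ and $d$. Average over $x$ and $i$, and apply Eqs. (10) and (11):

$$\limsup_N\frac1N\sum_i\big|\mathcal C_i-(3/4)^d\big|\le2K\Big(1+\frac{6^d}a\Big)\omega(A).$$

Letting $A\to\infty$ gives $\mathcal C_N\to(3/4)^d$. Since $\Phi(s)\to1$ as $s\to\infty$, Eq. (3) follows. ∎
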